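\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[all]{xy}
\usepackage{xcolor}
\usepackage{fullpage}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definitionprop}[theorem]{Proposition-Definition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\definecolor{termcolor}{rgb}{0.6,0,0.1}
\newcommand{\newword}[1]{\textcolor{termcolor}{\textbf{\emph{#1}}}}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
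\newcommand{\cI}{\mathcal{I}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\QSym}{QSym}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{James reduced products without quasi-projectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pechenik and Satriano showed that the James reduced products $J_nX$ of a pointed quasi-projective variety are again quasi-projective varieties. We determine what happens when this hypothesis is removed. For any algebraic space with a closed base point, over any base, we construct $J_nX$ as an algebraic space and show that $JX$ is the free monoid on $X$. For a variety $X$ and $n\geq2$, we prove that $J_nX$ is a variety if and only if any $\lceil n/2\rceil$ points of $X$ lie in an affine open subset together with the base point. In particular, if $X$ is normal, then all the $J_nX$ are varieties if and only if $X$ is quasi-projective.

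We also describe the points of $J_nX$ with values in normal schemes and confirm a description of its qfh-sheaf suggested by Pechenik and Satriano. Finally, we compute the depth of $J_nX$ at every closed point when $X$ is Cohen--Macaulay, extending the Garsia--Wallach theorem on quasisymmetric polynomials.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a topological space with base point $e$. Given a tuple $y$ of points of $X$, write $y^+$ for the word that remains after every $e$ is deleted. The $n$th \newword{James reduced product} of $X$ is the quotient
\[
J_nX=X^n/{\sim},\qquad\text{where } y\sim z \text{ if and only if } y^+=z^+.
\]
These spaces form a chain whose union $JX$ is the free monoid on $(X,e)$. I.~James \cite{James} proved that $JX$ has the homotopy type of $\Omega\Sigma X$ when $X$ is a connected CW complex; see also \cite[VII.2]{Whitehead}.

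Motivated by the appearance of quasisymmetric functions in the cohomology of $J\C\bP^\infty$ \cite{BR}, O.~Pechenik--M.~Satriano \cite[Theorem~1.1]{PS} proved that $J_nX$ is a quasi-projective variety whenever $X$ is a complex quasi-projective variety. They build $J_nX$ over the symmetric product $\Sym^nX$ by gluing rings of generalized quasisymmetric functions. This requires $X$ to be an \newword{FA-scheme}, meaning that every finite subset of $X$ lies in an affine open. As far as we know, theirs is the most general existence result in the literature.

In this paper, we remove that hypothesis and determine exactly when the result is still a variety. Call a morphism out of $X^n$ \emph{quasisymmetric} if its composites with the $n$ maps $X^{n-1}\to X^n$ that insert $e$ are all equal. Our first main result is the following.

\begin{theorem}\label{thm:existence-intro}
Let $X\to S$ be any morphism of algebraic spaces, and let $e\colon S\to X$ be a section that is a closed immersion.
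\begin{enumerate}
\item For every $n$, there is an algebraic space $J_nX$ and an integral surjection $q_n\colon X^n\to J_nX$ that is universal among quasisymmetric morphisms. Its formation commutes with arbitrary base change.
\item The ind-algebraic space $JX=\varinjlim J_nX$ is the free monoid on $(X,e)$.
\item If $X$ is separated and of finite type over $S=\Spec\C$, then so is $J_nX$, and $(J_nX)^{\an}=J_n(X^{\an})$.
\end{enumerate}
\end{theorem}

The condition on $e$ is automatic if $X\to S$ is separated, or if $X$ is a scheme over a field. It cannot be dropped (Example~\ref{ex:nonclosed}). For pointed FA-schemes over a field, we recover the schemes of \cite{PS} (Proposition~\ref{prop:comparison}). We work only with base points, whereas \cite{PS} also considers more general ideal sheaves.

It is natural to hope that $J_nX$ is a variety for every variety $X$. This is false, and our second main result gives the precise condition. Throughout, a \newword{variety} is a geometrically integral separated scheme of finite type over a field.

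\begin{theorem}\label{thm:criterion-intro}
Let $X$ be a variety with a rational base point $e$.
\begin{enumerate}
\item For $n\geq2$, the space $J_nX$ is a variety if and only if any $\lceil n/2\rceil$ closed points of $X$ lie in an affine open subset that also contains $e$.
\item All the $J_nX$ are varieties if and only if $X$ is an FA-scheme. If $X$ is normal, this holds if and only if $X$ is quasi-projective.
\end{enumerate}
Over $\C$, if the condition in \textup{(1)} fails, then the topological space $J_n(X^{\an})$ has no structure of a variety for which the quotient map from $X^n$ is a morphism.
\end{theorem}

Thus, for normal varieties, the quasi-projectivity hypothesis of \cite{PS} is necessary for $JX$ to be an ind-variety. For an individual $J_nX$ it is not. There are smooth complete threefolds for which $J_nX$ is a variety although $\Sym^nX$ is not even a scheme, and every threshold allowed by Theorem~\ref{thm:criterion-intro} occurs (Example~\ref{ex:Hironaka}).

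In topology, it is classical that $J_nX$ is obtained by attaching $X^n$ to $J_{n-1}X$ along the fat wedge. We carry out this attachment algebraically, using the theory of pinching due to M.~Artin \cite{Artin}, D.~Ferrand \cite{Ferrand}, J.~Koll\'ar \cite{Kollar}, and M.~Temkin--I.~Tyomkin \cite{TT}. The construction also gives control of the functor of points. We show that $JX(T)$ is the free monoid on the pointed set $X(T)$ for every normal integral scheme $T$ (Theorem~\ref{thm:points}), and we verify an equality of qfh-sheaves proposed in \cite[Remark~2.22]{PS} (Corollary~\ref{cor:qfh}).

Lastly, we study the singularities of $J_nX$. The coordinate ring of $J_n\bA^1$ is the ring of quasisymmetric polynomials in $n$ variables. A.~Garsia--N.~Wallach \cite{GW} proved that this ring is free over the symmetric polynomials, or equivalently that it is Cohen--Macaulay; A.~Lauve--S.~Mason \cite{LM} later established an explicit basis. We obtain the following generalization by a short argument that is independent of theirs.

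\begin{theorem}\label{thm:depth-intro}
Let $X$ be a pointed variety of dimension $d\geq1$ over an algebraically closed field. For $n\geq2$, the space $J_nX$ is Cohen--Macaulay if and only if $d=1$. Moreover, if $X$ is Cohen--Macaulay, then the depth of $J_nX$ at a word of length $\ell$ is
\[
\begin{cases}
n+d-1, & \text{if $\ell=0$ and $n$ is odd;}\\
n+\ell(d-1), & \text{otherwise.}
\end{cases}
\]
\end{theorem}

\medskip
{\bf The paper is arranged as follows.} Section~\ref{sec:space} constructs $J_nX$, describes its points, and proves Theorem~\ref{thm:existence-intro}. Section~\ref{sec:variety} proves a more general form of Theorem~\ref{thm:criterion-intro} and gives examples. Section~\ref{sec:depth} proves Theorem~\ref{thm:depth-intro}.

\section{The James reduced product as an algebraic space}\label{sec:space}

In Subsection~\ref{subsec:pinching}, we recall what we need about pinching and study the fat wedge. In Subsection~\ref{subsec:construction}, we construct $J_nX$ and establish its universal properties. In Subsection~\ref{subsec:points}, we compute its points and compare it with the earlier constructions.

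\subsection{Pinching and the fat wedge}\label{subsec:pinching}

Algebraic spaces are understood in the sense of \cite{Stacks}, with no separation hypothesis. The following set-up is in force throughout Section~\ref{sec:space}.

\begin{notation}\label{not:setup}
Let $X\to S$ and $e$ be as in Theorem~\ref{thm:existence-intro}, and let $\cI\subset\cO_X$ be the ideal of $e$. Unadorned products are taken over $S$. For $1\leq i\leq n$, let $\sigma_i\colon X^{n-1}\to X^n$ be the closed immersion that inserts $e$ in position $i$, and let $D_i$ be its image. For $i<j$, we have
\begin{equation}\label{eqn:cosimplicial}
\sigma_j\sigma_i=\sigma_i\sigma_{j-1}\colon X^{n-2}\to X^n,
\end{equation}
and this morphism is an isomorphism onto $D_i\cap D_j$. Let $\cI_n\subset\cO_{X^n}$ be the product of the ideals of $D_1,\dots,D_n$. The \newword{fat wedge} $W_n\subset X^n$ is the closed subspace defined by $\cI_n$.
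\end{notation}

\begin{definition}
A morphism $f\colon X^n\to Z$ is \newword{quasisymmetric} if $f\sigma_1=\dots=f\sigma_n$.
\end{definition}

For $X=Z=\bA^1$, this is the characterization of quasisymmetric polynomials given by P.~Nadeau--H.~Spink--V.~Tewari \cite[\S2]{NST}, who note that it is implicit in \cite{PS}.

Consider a commutative square of affine morphisms of algebraic spaces
\[
\xymatrix{
T\ \ar@{^{(}->}[r]\ar[d] & Z\ar[d]\\
Y\ar[r] & P
}
\]
in which $T\to Z$ is a closed immersion. We call it a \newword{Ferrand square} if $\cO_P\to\cO_Y\times_{\cO_T}\cO_Z$ is an isomorphism, where all sheaves are pushed forward to $P$. Equivalently, $Y\to P$ is a closed immersion whose ideal maps isomorphically onto the ideal of $T$ in $Z$. For example, if $P$ is the scheme-theoretic union of closed subspaces $Y$ and $Z$, and $T=Y\cap Z$, then the square is Ferrand. We use the following results, which go back to \cite{Ferrand} in the case of schemes.

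\begin{theorem}[{\cite[\S\S4 and 6]{TT}}]\label{thm:TT}
\leavevmode
\begin{enumerate}
\item\label{TT:pushout} A Ferrand square is a pushout in the category of algebraic spaces, and $Z\setminus T\to P\setminus Y$ is an isomorphism. If $Y$ and $Z$ are affine, then so is $P$.
\item\label{TT:existence} Let $T\to Y$ be affine and $T\to Z$ a closed immersion. Suppose there are \'etale coverings $\{Y_i\to Y\}$ and $\{Z_i\to Z\}$ by affine schemes, with isomorphisms $T\times_YY_i\simeq T\times_ZZ_i$ over $T$. Then $Y\leftarrow T\to Z$ extends to a Ferrand square.
\end{enumerate}
\end{theorem}

Such coverings are constructed in \cite{TT} when $T\to Y$ is finite, following \cite[Theorem~38]{Kollar}. The same method applies to integral morphisms, and we include the argument.

\begin{lemma}\label{l:integral-pinching}
If $T\to Y$ is integral and $T\to Z$ is a closed immersion, then $Y\leftarrow T\to Z$ extends to a Ferrand square, and $Z\to P$ is integral.
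\end{lemma}
\begin{proof}
Let $Y'\to Y$ be an affine \'etale neighborhood of a geometric point $y$. Then $T'=T\times_YY'$ is affine, so there is an \'etale morphism $Z'\to Z$ from an affine scheme such that $T'\times_ZZ'\to T'$ is surjective. A ring that is integral over $\cO^{\mathrm{sh}}_{Y',y}$ is a filtered colimit of finite products of strictly henselian local rings, so every \'etale covering of its spectrum has a section. Hence $T'\times_ZZ'\to T'$ acquires a section over $\cO^{\mathrm{sh}}_{Y',y}$, and therefore over some affine \'etale neighborhood $Y''\to Y'$ of $y$.

This section gives an \'etale $T$-morphism of affine schemes $T\times_YY''\to T\times_ZZ'$. \'Etale algebras lift along surjections of rings \cite[Tag~04D1]{Stacks}, so there is an affine \'etale $Z''\to Z'$ with $T\times_ZZ''\simeq T\times_YY''$. Take the pairs $(Y'',Z'')$ as $y$ varies, together with the pairs $(\varnothing,V)$ where $V$ runs through an affine \'etale covering of $Z\setminus T$. These satisfy the hypothesis of Theorem~\ref{thm:TT}(\ref{TT:existence}).

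For the last claim, we may assume $P$ is affine. A function $c$ on $Z$ satisfies on $T$ a monic equation with coefficients in $\cO(Y)$. Lift it to a monic polynomial $p$ over $\cO(P)$. Then $p(c)$ lies in the ideal of $T$, hence comes from $\cO(P)$, and so $c$ is integral over $\cO(P)$.
\end{proof}

Next we show that the fat wedge is glued from the $D_i$. No flatness of $X$ is needed, because the base point itself is flat over $S$.

\begin{lemma}\label{l:fat-wedge}
Let $n\geq1$.
\begin{enumerate}
\item\label{fw:ideal} The natural map $\cI^{\boxtimes n}\to\cI_n$ is an isomorphism, and the inclusion $\cI_n\subset\cO_{X^n}$ remains injective after any base change $S'\to S$.
\item\label{fw:glue} $W_n$ is the scheme-theoretic union of the $D_i$. A morphism from $W_n$ to an algebraic space $Z$ is the same as a family of morphisms $D_i\to Z$ that agree on the pairwise intersections.
\end{enumerate}
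\end{lemma}
\begin{proof}
Consider affine \'etale charts $\Spec A\to X$ over $\Spec R\to S$, and let $I\subset A$ correspond to $\cI$. Then $A/I$ is \'etale, hence flat, over $R$. So $I\otimes_RM\to A\otimes_RM$ is injective for every $R$-module $M$. Applying this to one tensor factor at a time proves (\ref{fw:ideal}).

We prove (\ref{fw:glue}) by induction on $n$, for all bases at once; the case $n=1$ is trivial. Let $\Spec B$ be a chart of $X^{n-1}$ over $R$, and let $K\subset B$ be the ideal of $W_{n-1}$. In $A\otimes_RB$, the ideals of $D_1$ and $X\times W_{n-1}$ are the images of $I\otimes_RB$ and $A\otimes_RK$. Since $(A/I)\otimes_RK\to(A/I)\otimes_RB$ is injective, the intersection of these ideals is the image of $I\otimes_RK$, which is the ideal of $W_n$. Thus $W_n$ is the scheme-theoretic union of $D_1$ and $X\times W_{n-1}$. By Theorem~\ref{thm:TT}(\ref{TT:pushout}), it is their pushout along $e\times W_{n-1}$.

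Now $X\times W_{n-1}$ is the fat wedge of the pointed $X$-space $X\times X$. By induction, it is the union of $D_2,\dots,D_n$ and is glued from them. Also by induction, two morphisms out of $e\times W_{n-1}$ agree as soon as they agree on each $D_1\cap D_j$ with $j>1$. The result follows.
\end{proof}

\subsection{Construction and universal properties}\label{subsec:construction}

\begin{definitionprop}\label{prop:construction}
For each $n\geq0$, there is an algebraic space $J_nX$ over $S$ and an integral surjective quasisymmetric morphism $q_n\colon X^n\to J_nX$ through which every quasisymmetric morphism from $X^n$ to an algebraic space factors uniquely. For $n\geq1$, there is a Ferrand square
\begin{equation}\label{eqn:square}
\vcenter{\xymatrix{
W_n\ \ar@{^{(}->}[r]\ar[d]_-{g_n} & X^n\ar[d]^-{q_n}\\
J_{n-1}X\ \ar@{^{(}->}[r]^-{\iota_n} & J_nX
}}
\end{equation}
with $g_n\sigma_i=q_{n-1}$ for all $i$.
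\end{definitionprop}
\begin{proof}
Set $J_0X=S$ and induct on $n$. Identify each $D_i$ with $X^{n-1}$ and map it to $J_{n-1}X$ by $q_{n-1}$. By \eqref{eqn:cosimplicial}, for $i<j$ the two resulting maps on $D_i\cap D_j$ are $q_{n-1}\sigma_{j-1}$ and $q_{n-1}\sigma_i$. They are equal because $q_{n-1}$ is quasisymmetric. Lemma~\ref{l:fat-wedge}(\ref{fw:glue}) therefore yields a surjection $g_n\colon W_n\to J_{n-1}X$.

We claim $g_n$ is integral. After pulling back to an affine scheme $V$ \'etale over $J_{n-1}X$, each $D_i$ becomes affine and integral over $V$. A union of two affine closed subspaces is affine by Theorem~\ref{thm:TT}(\ref{TT:pushout}), so $W_n$ becomes affine as well. Its coordinate ring embeds in the product of the coordinate rings of the $D_i$, which proves the claim.

Lemma~\ref{l:integral-pinching} now provides the square \eqref{eqn:square}, with $q_n$ integral and surjective. Since $q_n\sigma_i=\iota_nq_{n-1}$ for all $i$, the morphism $q_n$ is quasisymmetric. Let $f\colon X^n\to Z$ be any quasisymmetric morphism. By \eqref{eqn:cosimplicial},
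\[
f\sigma_1\sigma_j=f\sigma_{j+1}\sigma_1=f\sigma_1\sigma_1\qquad(1\leq j\leq n-1),
\]
so $f\sigma_1$ is quasisymmetric. Thus $f\sigma_1=f'q_{n-1}$ for a unique $f'\colon J_{n-1}X\to Z$. The morphisms $f$ and $f'g_n$ agree on each $D_i$, hence on $W_n$, so together $f$ and $f'$ define a morphism $J_nX\to Z$. Any factorization of $f$ through $q_n$ must restrict to $f'$ on $J_{n-1}X$, which gives uniqueness. Taking $f$ to be the structure map makes $J_nX$ a space over $S$.
\end{proof}

In particular, $J_1X=X$, and $J_nX$ is functorial for pointed morphisms. We regard $J_{n-1}X$ as a closed subspace of $J_nX$. By \eqref{eqn:square}, we have an exact sequence
\begin{equation}\label{eqn:conductor}
0\to (q_n)_*\cI_n\to\cO_{J_nX}\to\cO_{J_{n-1}X}\to0,
\end{equation}
and $q_n$ induces an isomorphism
\begin{equation}\label{eqn:stratum}
(X\setminus e)^n\xrightarrow{\simeq}J_nX\setminus J_{n-1}X.
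\end{equation}

Pushouts do not commute with non-flat base change in general, but these ones do.

\begin{proposition}[{Base change}]\label{prop:base-change}
For every $S'\to S$, we have $J_n(X\times S'/S')=J_nX\times S'$.
\end{proposition}
\begin{proof}
The formation of $W_n$ commutes with base change. By induction, it is then enough to show that \eqref{eqn:square} remains Ferrand over $S'$. Since $q_n$ is affine, the pullback of $(q_n)_*\cI_n$ is the pushforward of the pullback of $\cI_n$. This sheaf surjects onto the ideal of $J_{n-1}X\times S'$ in $J_nX\times S'$, which in turn maps to the ideal of $W_n\times S'$ in $X^n\times S'$. The composite is an isomorphism by Lemma~\ref{l:fat-wedge}(\ref{fw:ideal}), so both maps are isomorphisms.
\end{proof}

By an \newword{ind-algebraic space} we mean a formal filtered colimit $M=\varinjlim M_i$ of algebraic spaces over $S$, so that $\Hom(Y,M)=\varinjlim\Hom(Y,M_i)$ for every algebraic space $Y$ over $S$. Let $JX=\varinjlim J_nX$.

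\begin{theorem}[{Free monoid property}]\label{thm:free-monoid}
Concatenation descends to morphisms $J_aX\times J_bX\to J_{a+b}X$, which make $JX$ a monoid with unit $e$. If $M$ is a monoid in ind-algebraic spaces over $S$, then every morphism $\phi\colon X\to M$ sending $e$ to the unit extends uniquely to a homomorphism $JX\to M$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:base-change}, for any $S$-space $T$, the map $q_a\times\id\colon X^a\times T\to J_aX\times T$ is universal among morphisms that are quasisymmetric in the first $a$ variables. In particular it is an epimorphism, and hence so is any product of the maps $q_a$. Now $q_{a+b}$ is quasisymmetric in its first $a$ variables, so it descends to $J_aX\times X^b$. The descended map is quasisymmetric in the last $b$ variables, as we see by composing with the epimorphism $q_a\times\id$. It therefore descends to $J_aX\times J_bX$. Associativity, unitality, and compatibility with the $\iota_n$ may all be checked on powers of $X$, where they are clear.

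Given $\phi$, the morphism $X^n\to M$ sending $(x_1,\dots,x_n)$ to $\phi(x_1)\cdots\phi(x_n)$ is quasisymmetric. This is a finite set of equations, so the morphism is represented by a quasisymmetric morphism to some $M_i$, and it descends uniquely to $J_nX$. Checking on powers of $X$ again, we see that these maps form a homomorphism $JX\to M$, and that it is the only one extending $\phi$.
\end{proof}

\begin{proposition}\label{prop:properties}
The map $\cO_{J_nX}\to(q_n)_*\cO_{X^n}$ is injective. If $X$ is flat (resp.\ separated) over $S$, then so is $J_nX$. If $S$ is noetherian and $X$ is of finite type (resp.\ proper) over $S$, then $q_n$ is finite and $J_nX$ is of finite type (resp.\ proper) over $S$.
\end{proposition}
\begin{proof}
A local section killed by $q_n^*$ is killed by $\sigma_1^*q_n^*=q_{n-1}^*\iota_n^*$. By induction it vanishes on $J_{n-1}X$, so it is zero by the Ferrand property. If $X$ is flat, then $\cI$ and $\cI_n\simeq\cI^{\boxtimes n}$ are flat over $S$, and flatness of $J_nX$ follows inductively from \eqref{eqn:conductor}. Separatedness passes to the target of a universally closed surjection.

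If $X$ is of finite type, then $q_n$ is integral and locally of finite type, hence finite. The Artin--Tate lemma, applied to affine \'etale charts, shows that $J_nX$ is of finite type when $S$ is noetherian. Finally, universal closedness over $S$ passes to the target of a surjection.
\end{proof}

We close this subsection by showing that the hypothesis on $e$ cannot be removed, even for smooth schemes over a discrete valuation ring.

\begin{example}\label{ex:nonclosed}
Let $S=\Spec\C[t]_{(t)}$. Glue two copies $U$ and $U'$ of $\bA^1_S$ along their generic fibers to form $X$, and let $e$ be the zero section of $U$. We claim there is no universal quasisymmetric morphism $q\colon X^2\to Q$ to an algebraic space.

Suppose there is. Define $\alpha,\beta\colon\bA^1_S\to U'\times U'\subset X^2$ by $\alpha(x)=(x,0)$ and $\beta(x)=(0,x)$. The equalizer $E\to\bA^1_S$ of $q\alpha$ and $q\beta$ is a monomorphism of schemes, locally of finite type. Both the generic fiber and the zero section of $\bA^1_S$ factor through $E$. Hence, if $o$ is the origin of the special fiber, then $\dim\cO_{E,o}\geq2$. The completion of $\cO_{E,o}$ is a quotient of the two-dimensional regular ring $\widehat{\cO}_{\bA^1_S,o}$, so the two are equal. Thus $E\to\bA^1_S$ is an open immersion near $o$, and $q\alpha(c)=q\beta(c)$ for some point $c\in\C^*$ of the special fiber.

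Now let $Z$ be $\bA^2_S$ with the point $(c,0)$ of its special fiber doubled. The fiber of $(x+y,xy)\colon X^2\to\bA^2_S$ over that point is a finite set of closed points. Lift this morphism to $f\colon X^2\to Z$ by sending $\alpha(c)$ to one copy of the doubled point and the rest of the fiber to the other. As $\alpha(c)\notin D_1\cup D_2$, the morphism $f$ is quasisymmetric. But $f\alpha(c)\neq f\beta(c)$, so $f$ does not factor through $q$.
\end{example}

\subsection{Points of the James reduced product}\label{subsec:points}

For an $S$-scheme $T$ and $y\in X(T)^n$, let $y^+$ be obtained by deleting the coordinates equal to the base point of $X(T)$. Write $y\sim z$ if $y^+=z^+$. Since $q_n\sigma_i=\iota_nq_{n-1}$, we have a natural map
\begin{equation}\label{eqn:points}
X(T)^n/{\sim}\ \longrightarrow\ (J_nX)(T).
\end{equation}
For FA-schemes of finite type over a field, \cite[Theorem~2.20]{PS} shows that this map is injective when $T$ is the spectrum of a domain, and bijective when $T$ is the spectrum of an algebraically closed field. We extend this as follows.

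\begin{theorem}\label{thm:points}
If $T$ is integral, then \eqref{eqn:points} is injective. If $T$ is also normal, then \eqref{eqn:points} is bijective, and so $JX(T)$ is the free monoid on the pointed set $X(T)$.
\end{theorem}
\begin{proof}
Let $t\in(J_nX)(T)$, and let $\ell$ be least such that $t$ sends the generic point of $T$ into $J_\ell X$. Since $T$ is integral, $t$ factors through $J_\ell X$. The morphism
\[
X^\ell\times_{J_\ell X}T\to T
\]
is integral, and by \eqref{eqn:stratum} it is an isomorphism over the generic point. It therefore has at most one section. If $T$ is normal, it has exactly one, given by the closure of the generic fiber; this proves surjectivity in that case.

Now suppose $q_n(y)=t$, and let $\ell'$ be the length of $y^+$. Because $e$ is a closed immersion and $T$ is integral, each coordinate of $y^+$ differs from $e$ at the generic point. So $q_{\ell'}(y^+)=t$ sends the generic point into $J_{\ell'}X\setminus J_{\ell'-1}X$. It follows that $\ell'=\ell$ and that $y^+$ is the unique section above. Hence $t$ determines $y^+$.
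\end{proof}

The next result answers the question raised in \cite[Remark~2.22]{PS}. The only feature of the qfh-topology \cite{Voevodsky} that we use is that finite surjections are coverings.

\begin{corollary}\label{cor:qfh}
Let $X$ be of finite type over a noetherian scheme $S$. On the category of $S$-schemes of finite type, the presheaves $T\mapsto X(T)^n/{\sim}$ and $J_nX$ have the same qfh-sheafification.
\end{corollary}
\begin{proof}
The map \eqref{eqn:points} is locally surjective because $q_n$ is finite and surjective. It is locally injective by Theorem~\ref{thm:points}, because every $T$ is covered by its reduced irreducible components.
\end{proof}

\begin{remark}
Let $X$ be a smooth pointed variety over a field $k$. By Theorem~\ref{thm:points}, the restriction of $JX$ to smooth $k$-schemes is the Nisnevich sheafification of the sectionwise James construction of A.~Asok--K.~Wickelgren--B.~Williams \cite{AWW}. When $k$ is infinite and perfect and $X$ is $\bA^1$-connected, that presheaf is a model for $\Omega\Sigma X$ in $\bA^1$-homotopy theory \cite[Theorem~2.4.2]{AWW}. So the theorem of James holds for the ind-algebraic space $JX$ as well.
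\end{remark}

\begin{proposition}[{Comparison with the scheme of Pechenik--Satriano}]\label{prop:comparison}
If $X$ is a pointed FA-scheme over a field $k$, then $J_nX$ is the scheme constructed in \cite[\S2]{PS} from the ideal of the base point.
\end{proposition}
\begin{proof}
First let $X=\Spec A$, and write $A=k\oplus I$ where $I$ is the ideal of $e$. Then $J_nX$ is affine by Theorem~\ref{thm:TT}(\ref{TT:pushout}) and induction. Its coordinate ring consists of the quasisymmetric elements of
\[
A^{\otimes n}=\bigoplus_{E\subset\{1,\dots,n\}}I^{\otimes E}.
\]
The condition $f\sigma_i=f\sigma_{i+1}$ says that the components $f_E,f_{E'}\in I^{\otimes|E|}$ of $f$ agree whenever $E'$ is obtained from $E$ by replacing $i+1$ with $i\notin E$. Such moves connect all subsets of a given size. So $f$ is quasisymmetric if and only if $f_E$ depends only on $|E|$. These elements form the ring $\QSym_{n,I}(A)$ of \cite[Definition~2.1]{PS}.

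In general, let $U\subset X$ be an affine open containing $e$. By Theorem~\ref{thm:points}, $U^n$ is a union of fibers of the closed map $q_n$, so it is the preimage of an open subspace of $J_nX$. Restricting the squares \eqref{eqn:square} identifies this subspace with $J_nU$. As $X$ is an FA-scheme, the $J_nU$ cover $J_nX$. The scheme of \cite{PS} is glued from the same subrings of the rings $\cO(U^n)$.
\end{proof}

\begin{proof}[{Proof of Theorem~\ref{thm:existence-intro}}]
Parts (1) and (2) are Proposition-Definition~\ref{prop:construction}, Proposition~\ref{prop:base-change}, and Theorem~\ref{thm:free-monoid}. In the setting of (3), Proposition~\ref{prop:properties} shows that $J_nX$ is separated and of finite type and that $q_n$ is finite. Thus $q_n^{\an}$ is a closed surjection, hence a quotient map. Its fibers are the classes of $\sim$ by Theorem~\ref{thm:points}.
\end{proof}

\section{When the James reduced product is a variety}\label{sec:variety}

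In this section, $X$ is a scheme of finite type over a field $k$, not necessarily separated, and $e\in X(k)$. We say that a finite set of points of an algebraic space \newword{has an affine neighborhood} if it is contained in an affine open subspace. For spaces of finite type over $k$, every point specializes to a closed point, so we may restrict attention to closed points. Recall that quasi-affine schemes are FA-schemes.

We rely on the following theorem of Koll\'ar \cite[Corollary~48]{Kollar}: if $Y\to Z$ is a finite surjection of separated algebraic spaces of finite type over $k$, then $Y$ is an FA-scheme if and only if $Z$ is. We need it in a pointwise form.

\begin{lemma}\label{l:descent}
Let $f\colon Y\to Z$ be a finite surjection of algebraic spaces of finite type over $k$. A finite set $F$ of closed points of $Z$ has an affine neighborhood if and only if $f^{-1}(F)$ does.
\end{lemma}
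\begin{proof}
One direction holds because $f$ is affine. Conversely, let $V\supset f^{-1}(F)$ be an affine open. Then $Z'=Z\setminus f(Y\setminus V)$ is an open subspace containing $F$, and $f^{-1}(Z')\subset V$ is quasi-affine. So $Z'$ is separated, being the target of a finite surjection from a separated scheme. By Koll\'ar's theorem, $Z'$ is an FA-scheme.
\end{proof}

\begin{lemma}\label{l:slice}
Let $C$ and $Y$ be schemes of finite type over $k$, with $Y$ geometrically irreducible. If a finite set $F$ of closed points of $C\times Y$ has an affine neighborhood, then so does its image in $C$.
\end{lemma}
\begin{proof}
Let $U\supset F$ be an affine open. For each $x$ in the image of $F$, the scheme $x\times Y$ is irreducible and meets $U$. So the image of $(x\times Y)\setminus U$ in $Y$ is a closed set of dimension less than $\dim Y$. Choose a closed point $y\in Y$ outside these finitely many sets. Then $U\cap(C\times y)$ is an affine open subscheme of $C\times y$ that contains the whole preimage of every such $x$. Now apply Lemma~\ref{l:descent} to $C\times y\to C$.
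\end{proof}

A closed point $w\in J_nX$ lies in one of the strata $(X\setminus e)^\ell$ of \eqref{eqn:stratum}. We call $\ell$ the \newword{length} of $w$, and its projections $x_1,\dots,x_\ell\in X$ the \newword{letters} of $w$. By Theorem~\ref{thm:points}, the fiber $q_n^{-1}(w)$ consists of the $\binom n\ell$ points obtained from $w$ by inserting $n-\ell$ copies of $e$. The letter $x_a$ can be put in position $j$ if and only if $a\leq j$ and $\ell-a\leq n-j$. Thus, if $\ell<n$, the image of $q_n^{-1}(w)$ under the $j$th projection is
\begin{equation}\label{eqn:window}
F_j(w)=\{e\}\cup\{x_a : 1\leq a\leq\ell \text{ and } j-(n-\ell)\leq a\leq j\}.
\end{equation}
If $\ell=n$, the image is $F_j(w)=\{x_j\}$.

\begin{theorem}\label{thm:criterion}
Let $X$ be geometrically irreducible, and let $n\geq2$. The following are equivalent.
\begin{enumerate}
\item\label{crit:scheme} $J_nX$ is a scheme.
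\item\label{crit:map} There is a separated quasi-finite morphism from $X^n$ to a scheme that is constant on $q_n^{-1}(w)$ for each closed point $w\in J_nX$.
\item\label{crit:fiber} For each closed point $w\in J_nX$, the set $q_n^{-1}(w)$ has an affine neighborhood.
\item\label{crit:points} For any closed points $x_1,\dots,x_m\in X$, where $m=\lceil n/2\rceil$, the set $\{e,x_1,\dots,x_m\}$ has an affine neighborhood.
\end{enumerate}
\end{theorem}
\begin{proof}
If (\ref{crit:scheme}) holds, then $q_n$ is a morphism as in (\ref{crit:map}). Next, let $f\colon X^n\to Z$ be as in (\ref{crit:map}), and let $V\subset Z$ be an affine open containing the point $f(q_n^{-1}(w))$. By Zariski's Main Theorem, $f^{-1}(V)$ is quasi-affine, which gives (\ref{crit:fiber}). By Lemma~\ref{l:descent}, (\ref{crit:fiber}) implies (\ref{crit:scheme}). It remains to compare (\ref{crit:fiber}) with (\ref{crit:points}).

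Assume (\ref{crit:points}), and let $w$ have length $\ell$. By \eqref{eqn:window}, the number of points of $F_j(w)$ other than $e$ is at most
\[
\min(\ell,\,n-\ell+1)\leq\left\lfloor\frac{n+1}{2}\right\rfloor=m.
\]
So each $F_j(w)$ lies in an affine open $U_j$, and $U_1\times\dots\times U_n$ is an affine neighborhood of $q_n^{-1}(w)$.

Conversely, assume (\ref{crit:fiber}). There is nothing to prove if every $x_a$ equals $e$. Otherwise, after repeating some points, we may assume that no $x_a$ equals $e$. Choose a closed point $w$ of $(X\setminus e)^m$ with letters $x_1,\dots,x_m$. We have $m<n$ and $m-(n-m)\leq1$, so \eqref{eqn:window} gives
\[
F_m(w)=\{e,x_1,\dots,x_m\}.
\]
This set has an affine neighborhood by Lemma~\ref{l:slice}, applied to the $m$th projection $X^n\to X$.
\end{proof}

For the whole filtration, irreducibility can be weakened to connectedness.

\begin{theorem}\label{thm:FA}
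Let $X$ be connected. Then $J_nX$ is a scheme for all $n$ if and only if $X$ is an FA-scheme.
\end{theorem}
\begin{proof}
If $X$ is an FA-scheme, then so is $X^n$, and hence so is $J_nX$ by Lemma~\ref{l:descent}.

For the converse, note that $X_{\bar k}$ is connected since $X$ has a rational point. An affine open of $X_{\bar k}$ is defined over a finite extension of $k$, so by Lemma~\ref{l:descent}, if $X_{\bar k}$ is an FA-scheme, then so is $X$. By Proposition~\ref{prop:base-change}, we may thus assume $k=\bar k$. Now apply Lemma~\ref{l:descent} to the covering of $X$ by the disjoint union of its irreducible components. It shows that we need only find, for closed points $x_1,\dots,x_m$ of a component $C$, an affine neighborhood in $C$.

Choose closed points $e=p_0,p_1,\dots,p_r$ such that $p_r\in C$ and each pair $p_{i-1},p_i$ lies on a common component. Let $(z_j)_{j\in\Z}$ be the sequence
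\[
\dots,e,e,\ \underbrace{p_1,\dots,p_1}_{m},\ \dots,\ \underbrace{p_r,\dots,p_r}_{m},\ x_1,\dots,x_m,\ \underbrace{p_r,\dots,p_r}_{m},\ \dots,\ \underbrace{p_1,\dots,p_1}_{m},\ e,e,\dots.
\]
Index it, and choose $n$, so that all terms outside the two infinite strings of $e$'s have index $m\leq j\leq n$. Any $m$ consecutive terms $z_j,\dots,z_{j+m-1}$ meet at most two adjacent blocks, so they lie on a single component $C_j$. For the index $j_0$ at which the block $x_1,\dots,x_m$ begins, we take $C_{j_0}=C$.

The $m$ points $(z_{1+s},\dots,z_{n+s})\in X^n$ with $0\leq s<m$ lie in one fiber of $q_n$. Since $J_nX$ is a scheme, they have an affine neighborhood in $X^n$, and hence in the closed subscheme $C_1\times\dots\times C_n$. Their $j_0$th coordinates are $x_1,\dots,x_m$, so Lemma~\ref{l:slice} finishes the proof.
\end{proof}

Connectedness is needed here: if $X$ is the disjoint union of $e$ and a scheme $Y$, then $J_nX=\coprod_{\ell\leq n}Y^\ell$ is always a scheme.

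\begin{proof}[{Proof of Theorem~\ref{thm:criterion-intro}}]
By Propositions~\ref{prop:base-change} and~\ref{prop:properties}, $J_nX$ is geometrically integral, separated, and of finite type. So it is a variety if and only if it is a scheme. Part (1) and the first claim of part (2) now follow from Theorems~\ref{thm:criterion} and~\ref{thm:FA}. The second claim follows from the theorem of O.~Benoist that a normal variety is quasi-projective if and only if it is an FA-scheme; see \cite[Corollary~2]{Benoist}, and \cite[Theorem~9]{Benoist} for fields that are not algebraically closed. Finally, a variety structure on $J_n(X^{\an})$ making the quotient map algebraic would give a morphism as in Theorem~\ref{thm:criterion}(\ref{crit:map}).
\end{proof}

By Theorem~\ref{thm:criterion}, the supremum of the $n$ for which $J_nX$ is a variety is $1$, a positive even integer, or $\infty$. The next example, a cyclic form of Hironaka's threefold \cite[Appendix~B, Example~3.4.1]{Hartshorne}, shows that each finite value occurs.

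\begin{example}\label{ex:Hironaka}
Let $m\geq2$. Choose smooth connected curves $C_i\subset\bP^3_\C$, indexed by $i\in\Z/m$, and distinct points $p_i$, such that $C_i$ and $C_{i+1}$ cross transversally at $p_i$ and there are no other intersections. For $m=2$, take a line and a conic in a plane; for $m\geq3$, take a general polygon of lines. Over $\bP^3\setminus\{p_i\}$, blow up the (strict transforms of the) curves $C_{i+1},C_{i+2},\dots,C_{i+m}$ in this order. Near each $p_j$, this blows up $C_j$ first and $C_{j+1}$ second. So these modifications glue to a proper morphism $\pi\colon X\to\bP^3$ from a smooth complete threefold, and each $X\setminus\pi^{-1}(p_i)$ is quasi-projective. Hence a finite set that misses some fiber $\pi^{-1}(p_i)$ has an affine neighborhood.

Let $f_i$ be the numerical class of the fiber of $\pi$ over a general point of $C_i$. The fiber $\pi^{-1}(p_i)$ is a union of two rational curves $a_i$ and $b_i$, with $a_i+b_i\equiv f_i$ and $b_i\equiv f_{i+1}$. Thus $\sum_ia_i\equiv0$. If an affine open met every $a_i$, its complement would be a divisor that meets every $a_i$ and contains none. Such a divisor would have positive degree on $\sum_ia_i$, which is impossible.

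We now apply Theorem~\ref{thm:criterion}, with $n\geq2$. If $e$ lies in none of the fibers $\pi^{-1}(p_i)$, then
\[
J_nX\text{ is a variety}\quad\Longleftrightarrow\quad n\leq2m-2.
\]
If instead $e\in a_1$, then $J_nX$ is a variety if and only if $n\leq2m-4$. In particular, for Hironaka's original threefold, whether $J_2X$ is a variety depends on the base point. By contrast, Lemma~\ref{l:slice} shows that $\Sym^nX$ is not a scheme for any $n\geq m$.
\end{example}

\section{Depth of James reduced products}\label{sec:depth}

Let $X$ be a pointed variety of dimension $d\geq1$ over an algebraically closed field $k$. Fix a word $w$ of length $\ell$ with letters $x_1,\dots,x_\ell$; it is a closed point of $J_nX$ for every $n\geq\ell$. Depth and local cohomology at $w$ are computed on an affine \'etale neighborhood. For $n\geq\ell$, put
\[
H^i_n=H^i_w(\cO_{J_nX})\qquad\text{and}\qquad M^i_n=H^i_w((q_n)_*\cI_n),
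\]
and set both equal to $0$ for $n<\ell$. The depth of $J_nX$ at $w$ is the least $i$ with $H^i_n\neq0$. We will use the K\"unneth formula for local cohomology of external tensor products over $k$, which follows from the description by \v{C}ech complexes.

The key point is that the monoid structure breaks up the long exact sequence of \eqref{eqn:conductor}.

\begin{lemma}\label{l:short-exact}
For all $i$ and all $n\geq\ell$, there is an exact sequence
\[
0\to H^{i-1}_{n-1}\to M^i_n\to H^i_n\to0
\]
of modules over the henselian local ring of $J_nX$ at $w$.
\end{lemma}
\begin{proof}
By \eqref{eqn:conductor}, it suffices to show that the restriction $H^i_n\to H^i_{n-1}$ is zero for all $i$. We may assume $n>\ell$. By Theorem~\ref{thm:free-monoid}, the inclusion $\iota_n$ factors as
\[
J_{n-1}X=e\times J_{n-1}X\hookrightarrow X\times J_{n-1}X\to J_nX.
\]
Both maps have finite fibers, so the restriction factors through
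\[
H^i_{(e,w)}(\cO_{X\times J_{n-1}X})=\bigoplus_{a+b=i}H^a_e(\cO_X)\otimes_kH^b_{n-1}\ \longrightarrow\ \bigoplus_{a+b=i}H^a_e(\cO_X/\cI)\otimes_kH^b_{n-1}=H^i_{n-1}.
\]
This map is zero, since $H^0_e(\cO_X)=0$ and $H^a_e(\cO_X/\cI)=0$ for $a>0$.
\end{proof}

\begin{lemma}\label{l:artinian}
Let $N\neq0$ be an artinian module over a noetherian local ring. If $a<b$, then there is no surjection $N^{\oplus a}\to N^{\oplus b}$.
\end{lemma}
\begin{proof}
By Matlis duality, a surjection would give an injection $D^{\oplus b}\to D^{\oplus a}$, where $D$ is a nonzero finitely generated module over the completion. Localizing at a minimal prime of the support of $D$ and comparing lengths gives a contradiction.
\end{proof}

\begin{proof}[{Proof of Theorem~\ref{thm:depth-intro}}]
First assume $X$ is Cohen--Macaulay. By Lemma~\ref{l:fat-wedge}(\ref{fw:ideal}) and the K\"unneth formula,
\begin{equation}\label{eqn:kunneth}
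M^*_n=\bigoplus_{y\in q_n^{-1}(w)}H^*_{y_1}(\cI)\otimes_k\dots\otimes_kH^*_{y_n}(\cI).
\end{equation}
For $x\neq e$, the module $H^*_x(\cI)=H^*_x(\cO_X)$ is concentrated in degree $d$. Also $H^0_e(\cI)=0$. So $M^i_n=0$ for all $i<\delta$, where
\[
\delta=\ell d+(n-\ell)=n+\ell(d-1).
\]
By Lemma~\ref{l:short-exact}, the depth at $w$ is at least $\delta$. If $d=1$, then $\delta=n=\dim J_nX$, so $J_nX$ is Cohen--Macaulay and the formula holds.

Now let $d\geq2$. Then $H^1_e(\cI)=k$ and $H^d_e(\cI)=H^d_e(\cO_X)$, while $H^i_e(\cI)=0$ for all other $i$. By Lemma~\ref{l:short-exact}, if $H^i_n=0$, then the composite
\begin{equation}\label{eqn:surjection}
M^{i-1}_{n-1}\twoheadrightarrow H^{i-1}_{n-1}\to M^i_n
\end{equation}
is surjective.

Suppose $\ell\geq1$, and let $N=H^d_{x_1}(\cO_X)\otimes_k\dots\otimes_kH^d_{x_\ell}(\cO_X)$. In degree $\delta$, each summand of \eqref{eqn:kunneth} is $N\otimes_kk^{\otimes(n-\ell)}$. Functions on $X^n$ act on this summand by restriction along the corresponding insertion map $X^\ell\to X^n$. All insertion maps have the same composite with $q_n$, so these summands are isomorphic as modules over the local ring of $J_nX$. The same applies with $n-1$ in place of $n$. Hence
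\[
M^{\delta-1}_{n-1}\simeq N^{\oplus\binom{n-1}{\ell}}\qquad\text{and}\qquad M^\delta_n\simeq N^{\oplus\binom n\ell}.
\]
The module $N$ is nonzero and artinian, and $\binom{n-1}\ell<\binom n\ell$. By Lemma~\ref{l:artinian}, the map \eqref{eqn:surjection} is not surjective for $i=\delta$. So the depth is $\delta$.

Suppose instead that $\ell=0$. Then $M^n_n=k$, so Lemma~\ref{l:short-exact} gives $\dim_kH^n_n=1-\dim_kH^{n-1}_{n-1}$, starting from $H^0_0=k$. Thus $H^n_n\neq0$ exactly when $n$ is even, in which case the depth is $n$. Let $n$ be odd. By \eqref{eqn:kunneth}, we have $M^i_n=0$ for $n<i<n+d-1$. Setting $N=H^d_e(\cO_X)$ and arguing as before, we find
\[
M^{n+d-2}_{n-1}\simeq N^{\oplus(n-1)}\qquad\text{and}\qquad M^{n+d-1}_n\simeq N^{\oplus n}.
\]
Lemma~\ref{l:artinian} now shows $H^{n+d-1}_n\neq0$, so the depth is $n+d-1$. This completes the proof of the formula.

Finally, let $X$ be any variety and $n\geq2$. If $d=1$, then $X$ is Cohen--Macaulay, so $J_nX$ is too by the above. If $d\geq2$, then $q_n$ is a finite birational morphism that is an isomorphism outside $J_{n-1}X$, which has codimension $d\geq2$. If $J_nX$ satisfied Serre's condition $S_2$, then $q_n$ would be an isomorphism. But $q_n$ is not injective, so $J_nX$ is not Cohen--Macaulay.
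\end{proof}

\begin{example}
For $X=\bA^1$, Theorem~\ref{thm:depth-intro} and Proposition~\ref{prop:comparison} recover the Garsia--Wallach theorem, in every characteristic. For $X=\bA^2$, the coordinate ring of $J_nX$ consists of the diagonally quasisymmetric polynomials in two sets of $n$ variables. It has dimension $2n$, and its depth at the origin is $2,2,4,4,6,6,\dots$ for $n=1,2,3,4,5,6,\dots$.
\end{example}

\end{document}
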